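\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\def\pp{\mathinner{\ldotp\ldotp}}

\begin{document}

\title{Recovering a maximal repetition from one position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string of length $n$ contains only $\mathcal{O}(n)$ runs (maximal
repetitions). We prove this with a formula that reconstructs a run from one of
its positions. The argument has no case analysis and uses no lemma on
periodicity, primitivity, borders or Lyndon words. It shows, over any alphabet,
that there are fewer than $n$ runs and that their exponents add up to less
than $3n$.
\end{abstract}

\section{Introduction}

Runs are the standard compact description of the repetitions of a string.
They can all be reported in linear time, and this depends on the theorem of
Kolpakov and Kucherov~\cite{KK99} that a string of length $n$ has
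$\mathcal{O}(n)$ of them. Rytter~\cite{Ry06} obtained the first explicit bound,
$5n$. Crochemore and Ilie~\cite{CI08} found a shorter proof by grouping runs
according to their centers and periods. It treats six configurations, with the
help of the periodicity and three-squares lemmas, and gives $18n$ for the number
of runs and $48n$ for the sum of their exponents.

The simplest proofs we know of order the alphabet. Following the use of Lyndon
roots for cubic runs in~\cite{CIKRRW12}, Bannai et al.~\cite{BIINTT17} let each
run mark the starting positions of its Lyndon roots, for one of two opposite
orders. (Such a pair of orders appears already in~\cite{CP91}.) They showed that
no position is marked twice, which gives the bounds $n$ and $3n$. Crochemore and
Merca\c{s}~\cite{CM16} gave a compact variant based on greatest suffixes, and
Ellert and Fischer~\cite{EF21} describe the assignment through next smaller
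suffixes.

In all these versions, the work lies in showing that two runs cannot receive the
same position, and part of it is done by the theory of Lyndon words. The proof
in~\cite{BIINTT17} goes through three lemmas on longest Lyndon prefixes. They
rest on a lemma of Duval~\cite{Du83} and on the facts that a primitive string has
a Lyndon conjugate and that a Lyndon word has no border. The proof
in~\cite{CM16} keeps the last two facts and examines three cases for a pair of
runs. The account in~\cite{EF21} uses the commutation lemma and the
correspondence between longest Lyndon prefixes and next smaller suffixes.

We keep the marks of Bannai et al.\ and replace the rest of the proof. Our
contribution is to work with the infinite periodic string that continues a run
from its mark. This string is the least infinite power of a factor starting at
the mark; see~(\ref{eq_min}). The formula is proved in three sentences from the
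definition of the lexicographic order, and linearity follows at once. None of
the results above is needed, and we never ask how two runs are placed relative
to each other.

Comparing strings through their infinite powers is an established idea; see
Dolce, Restivo and Reutenauer~\cite{DRR19}. In the language of Lyndon words,
(\ref{eq_min}) is a close relative of their description of the first Lyndon
factor of a string, and of Ufnarovskij's theorem~\cite{Uf95} that $u$ is a
Lyndon word exactly when $v^\omega<u^\omega$ for all its nonempty proper
prefixes~$v$. We use neither result.

The bound on the sum of exponents comes from counting the same marks. Our
constants are those of~\cite{BIINTT17}. Smaller ones have been obtained with
computer assistance: $\frac{183}{193}n$ runs in binary strings~\cite{Ho17}, and
$2.3n$ for the sum of exponents~\cite{Cz26}.

\section{Definitions}

Let $w=w[1\pp n]$, $n\ge1$, be a string over an arbitrary alphabet, and write
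$w[i\pp j]$ for its factor $w[i]\cdots w[j]$. A finite or infinite string has
{\it period} $p\ge1$ if any two of its letters at distance $p$ are equal. A
{\it run} is an interval $[i\pp j]\subseteq[1\pp n]$ such that the smallest
period $p$ of $w[i\pp j]$ satisfies $j-i+1\ge2p$, and the factor cannot be
extended in $w$, on either side, keeping period $p$. Its {\it exponent} is
$(j-i+1)/p$. A {\it root} of the run is any factor of length $p$ of
$w[i\pp j]$. As the run has length at least $2p$, its roots are exactly the
rotations of any one of them. For instance, in $w={\sf abaababaab}$ the run
$[4\pp8]$ has period $2$, exponent $2.5$, and roots ${\sf ab}$ and ${\sf ba}$.
The other runs are $[3\pp4]$, $[8\pp9]$, $[1\pp6]$ and $[1\pp10]$.

We put $w[t]=\#$ for all $t>n$, where $\#$ is a new letter, so that every run
satisfies $w[j+1]\ne w[j+1-p]$. We write $S_k$ for the infinite string
$w[k]w[k+1]\cdots$, and $v^\omega$ for $vvv\cdots$ when $v$ is a nonempty finite
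string.

Fix a total order on the letters, $\#$ included. By {\it the two orders} we mean
this one and its opposite. Each extends lexicographically to infinite strings,
which are compared at their first difference, and the two extensions are again
opposite. In either order, a string lying between two strings that begin with
$v$ also begins with $v$. Moreover, for an infinite string $X$,
\begin{equation}
\label{eq_iter}
X\le vX \quad\text{implies}\quad X\le v^\omega .
\end{equation}
Indeed, prepending $v$ repeatedly gives $X\le vX\le v^2X\le\cdots$, whereas if
$X$ exceeded $v^\omega$, with first difference at the $m$th letter, it would
exceed $v^mX$ too.

\section{Linear number of runs}

The plan is to let every run mark at least one position, and then to
reconstruct the run from any one of its marks.

Consider a run $[i\pp j]$ with smallest period $p$. Of the two orders, use the
one in which $w[j+1-p]<w[j+1]$, and let $x$ be the greatest root of the run. The
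run {\it marks} each position $k$ with $i<k\le j-p+1$ at which an occurrence of
$x$ begins. There is at least one, since every rotation of $x$ begins at one of
the positions $i+1,\dots,i+p$.

Let $k$ be a mark and put $X=x^\omega$. Then
\begin{equation}
\label{eq_between}
Y\le X<S_k \qquad\text{for every suffix $Y$ of $X$.}
\end{equation}
The first inequality holds because $Y=y^\omega$ for some root $y$. The second
holds because $X$ and $S_k$ both begin with $w[k\pp j]$, after which $X$ has
the letter $w[j+1-p]$ and $S_k$ has the letter $w[j+1]$.

\medskip
(i) {\it The mark and the order determine $X$.} We claim that
\begin{equation}
\label{eq_min}
X=\min\{\,v^\omega \mid v \text{ is a nonempty finite prefix of } S_k\,\}.
\end{equation}
The prefix $v=x$ gives $X$, so consider any prefix $v$ with $v^\omega\le X$.
Then $X$ lies between $v^\omega$ and $S_k$, which both begin with $v$, and hence
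$X=vY$ for a suffix $Y$ of $X$. By (\ref{eq_between}) we get $X=vY\le vX$, and
(\ref{eq_iter}) yields $X\le v^\omega$, as required.

\medskip
(ii) {\it The mark and $X$ determine the run.} The smallest period of $X$ is
$p$, since a smaller one would also be a period of its factor $w[i\pp j]$. The
run is then obtained by extending $[k\pp k+p-1]$ in both directions for as long
as period $p$ persists.

\medskip
Thus a position is marked by at most one run for each order, and there are at
most $2n$ runs. This already proves linearity. One more application of
(\ref{eq_iter}) removes the factor~$2$.

\medskip
(iii) {\it The mark determines the order.} Let $c=w[k-1]$. Since $k>i$, the
letter $c$ equals $w[k+p-1]$, the last letter of $x$. So $cX$ is a suffix of
$X$, and $cX\le X$. Now (\ref{eq_iter}), applied to the opposite order, gives
$c^\omega\le X$, and therefore $c^\omega<S_k$. These two strings depend only on
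$w$ and $k$, and the inequality holds in only one of the two orders.

\medskip
As an illustration, take again $w={\sf abaababaab}$, with the orders
$\#<{\sf a}<{\sf b}$ and ${\sf b}<{\sf a}<\#$. The runs $[1\pp6]$, $[1\pp10]$,
$[3\pp4]$, $[4\pp8]$, $[8\pp9]$ mark the positions $2,3,4,6,9$, respectively.
At $k=6$ we have $c={\sf b}$ and $S_6={\sf abaab}\#\#\cdots$, so $c^\omega<S_6$
selects the second order. The minimum in (\ref{eq_min}) is $({\sf ab})^\omega$,
and extending $[6\pp7]$ with period $2$ returns $[4\pp8]$.

By (i)--(iii), no position is marked by two runs. Every run has a mark and all
marks lie in $[2\pp n]$, which establishes the following.

\begin{theorem}
A string of length $n\ge1$, over any alphabet, has at most $n-1$ runs.
\end{theorem}

\section{The sum of exponents}

It remains to observe, as in~\cite{BIINTT17}, that a run with a large exponent
has many marks. Let $[i\pp j]$ be a run with smallest period $p$, exponent $e$
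and $m$ marks. The range $i<k\le j-p+1$ consists of $(e-1)p$ positions, and any
$p$ consecutive ones include a mark. Hence $m\ge\lfloor e-1\rfloor\ge1$, and so
$e<m+2\le3m$. By the previous section, the numbers $m$ add up to at most $n-1$
over all runs. This gives the second bound.

\begin{theorem}
In a string of length $n\ge1$, over any alphabet, the exponents of the runs add
up to at most $3(n-1)$.
\end{theorem}

\end{document}
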